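\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\g}{\gamma}
\newcommand{\R}{\mathscr{R}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{section}

\begin{document}

\title[Right Engel sinks of commutators]{Right Engel sinks of commutators in compact groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A set is a right Engel sink of a group element $g$ if, for each $x$, it contains all but finitely many terms of the sequence $[g,x],\,[[g,x],x],\dots$. Khukhro and Shumyatsky showed that a compact group has an open locally nilpotent subgroup whenever its commutators of some fixed length have finite right Engel sinks, and that the index can be bounded in terms of $m$ alone if these sinks have at most $m$ elements. We give short proofs of both statements. The proofs do not use the classification of finite simple groups, and they yield an explicit bound.
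\end{abstract}

\maketitle

\section{Introduction}

Commutators are left-normed, with $[a,b]=a^{-1}b^{-1}ab$. We put $[a,{}_0b]=a$ and $[a,{}_{n+1}b]=[[a,{}_nb],b]$. The elements $[a_1,\dots,a_k]$ of a group are its \emph{$\g_k$-values}. A subset $R$ of a group $G$ is a \emph{right Engel sink} of $g\in G$ if for each $x\in G$ we have $[g,{}_nx]\in R$ once $n$ is large enough.

The groups in which $\{1\}$ is such a sink for every element are the Engel groups. These are locally nilpotent if they are profinite, by Wilson and Zelmanov \cite{wi-ze}, and more generally if they are compact (Hausdorff), by Medvedev \cite{med}. Khukhro and Shumyatsky proved that a compact group is finite-by-(locally nilpotent) if all its elements have finite \cite{ks19}, or just countable \cite{ks21}, right Engel sinks. In \cite{ks24} they restricted the hypothesis to $\g_k$-values and obtained the three results below, with unspecified bounds. The purpose of this note is to give simpler proofs of them. As usual, $F(G)$ denotes the Fitting subgroup.

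\begin{theorem}\label{t-finite}
Suppose that $G$ is a finite group and, for some $k,m\geq 1$, each $\g_k$-value of $G$ has a right Engel sink with at most $m$ elements. Then $|G:F(G)|\leq ((m!)!)^2$.
\end{theorem}

The main theorem requires no uniform bound on the sinks.

\begin{theorem}\label{t-compact}
Suppose that $G$ is a compact group and, for some $k\geq 1$, each $\g_k$-value of $G$ has a finite right Engel sink. Then some open normal subgroup of $G$ is locally nilpotent.
\end{theorem}

\begin{corollary}\label{c-m}
If the sinks in Theorem~\ref{t-compact} have at most $m$ elements, then the subgroup can be chosen of index at most $((m!)!)^2$.
\end{corollary}

In \cite{ks24}, Theorem~\ref{t-compact} is derived from Theorem~\ref{t-finite}, whose proof depends on the classification of finite simple groups through the Ore conjecture. That derivation also uses the case $k=1$ from \cite{ks19}, a theorem on profinite groups whose $\g_k$-values have finitely many conjugates, a category argument combined with calculations in metabelian groups, the structure of connected compact groups, and the Tits alternative.

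Our proof of Theorem~\ref{t-compact} occupies \S\S\,\ref{s-pf}--\ref{s-compact} and is independent of Theorem~\ref{t-finite}. The new point concerns elements $z$ satisfying $z=[z,{}_nx]$ for some $x$ and some $n\geq1$. A normal subgroup $N$ that separates the points of the sink of $z$ must centralize $z$. If $N$ is not pronilpotent, this lets us move $z$ within the coset $zN$ so that its sink grows. Repeating the step produces, in the limit, a $\g_k$-value with infinite sink. This settles the profinite case. The general case follows at once, because differentiating Engel words shows that the identity component is central.

Apart from textbook facts, this argument uses only the Wilson--Zelmanov theorem. That theorem is essentially a special case of Theorem~\ref{t-compact}, since finitely generated nilpotent-by-finite Engel groups are nilpotent \cite[12.3.3, 12.3.4]{rob}. For Theorem~\ref{t-finite}, and only there, we also use a generation theorem of Guralnick and Tracey \cite{gur-tra}, which does not depend on the classification.

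Several ingredients are borrowed. The description of sinks by limit cycles and the idea of separating a finite sink by an open normal subgroup come from the papers of Khukhro and Shumyatsky \cite{ks19,ks24,ks26}. We also take from \cite{ks24} the reduction of Theorem~\ref{t-finite} to the socle and the second Fitting subgroup, Lemma~\ref{l-pn}, and the comparison of the eigenvalues of $x-1$ and $x^2-1$ in \S\,\ref{s-compact}. Bounding a centralizer by its action on a generating sink is an idea from \cite[\S\,3]{gur-tra}.

\section{Preliminaries}\label{s-prel}

\subsection*{\bf Automorphisms.} For the following standard facts see \cite[Theorems~5.1.4 and 5.2.3]{gor}.

\begin{lemma}\label{l-coprime}
Let a finite group $A$ act faithfully by automorphisms on a finite nilpotent group $Q$ of coprime order.
\begin{itemize}
\item[\rm (a)] The action of $A$ on $Q/\Phi(Q)$ is faithful.
\item[\rm (b)] If $Q$ is abelian and $a\in A$, then $Q=[Q,a]\times C_Q(a)$. Hence the map $u\mapsto[u,a]$ permutes $[Q,a]$.
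\end{itemize}
\end{lemma}

\begin{lemma}\label{l-self}
If a normal subgroup $K$ of a finite group $H$ contains $C_H(K)$, then $|H|$ divides $|K|!$.
\end{lemma}

\begin{proof}
The order of $C_H(K)$ divides $|K|$, and $H/C_H(K)$ acts faithfully on the set $K\setminus\{1\}$.
\end{proof}

\subsection*{\bf Right Engel sinks.} Call an element $z$ of a group \emph{$x$-recurrent} if $z=[z,{}_nx]$ for some $n\geq1$, and \emph{recurrent} if this holds for some $x$. The commutator of a $\g_k$-value with any element is again a $\g_k$-value. Since $n$ can be replaced by its multiples, \emph{a recurrent element is a $\g_k$-value for every $k$}.

Let $G$ be a group whose $\g_k$-values have finite right Engel sinks, and let $g,x\in G$. As $[g,{}_{k-1}x]$ is a $\g_k$-value, the sequence $[g,{}_nx]$ takes finitely many values. Each term determines the next, so \emph{the sequence is eventually periodic}. Its $x$-recurrent terms form its \emph{limit cycle}. The union of these cycles over all $x\in G$ is the smallest right Engel sink of $g$, which we denote by $\R(g)$. Three properties are immediate from this description.
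\begin{itemize}
\item If $N$ is a normal subgroup, then $\R(gN)$ is the image of $\R(g)$ in $G/N$.
\item The sink of $g$ computed in a subgroup is contained in $\R(g)$.
\item The centralizer $C_G(g)$ permutes $\R(g)$ by conjugation.
\end{itemize}
In particular, finiteness of the sinks of $\g_k$-values, and any bound on their size, pass to subgroups and quotients.

\subsection*{\bf Engel elements.} An element $x$ of a group $G$ is \emph{left Engel} if for each $g\in G$ there is $n$ with $[g,{}_nx]=1$. We quote three theorems.

\begin{theorem}[{Baer; see \cite[Satz~III.6.15]{hup}}]\label{t-baer}
The left Engel elements of a finite group $G$ lie in $F(G)$.
\end{theorem}

\begin{theorem}[{Wilson and Zelmanov \cite[Theorem~5]{wi-ze}}]\label{t-wz}
Profinite Engel groups are locally nilpotent.
\end{theorem}

\begin{theorem}[{Guralnick and Tracey \cite[Theorem~1.4]{gur-tra}}]\label{t-gt}
If $G$ is finite, $g\in G$, and $G=[G,g]$, then $G=\langle [h,{}_ng]\mid h\in G\rangle$ for every $n\geq1$.
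\end{theorem}

\section{Finite groups}\label{s-finite}

The first lemma refines Heineken's calculation \cite{hei} showing that the inverse of a right Engel element is left Engel. Related comparisons of left and right sinks appear in \cite[Lemma~2.5]{ks19} for metabelian groups and, using the classification, in \cite[Corollary~1.6]{ks26}.

\begin{lemma}\label{l-gen}
Let $w$ be an element of a finite group $G$. Every $w^{-1}$-recurrent element is a product of two elements of $\R(w)$. If $G$ is non-abelian simple and $w\ne1$, then $\R(w)$ generates $G$.
\end{lemma}

\begin{proof}
Put $g=w^{-1}$, let $y$ be $g$-recurrent, and put $x=ygy^{-1}$. Then $g=x^y$, $yg=xy$, and $[y,g]=w^yg$. Hence for $n\geq1$
$$
[y,{}_{n+1}g]=[w^y,{}_ng]^g=[w,{}_nx]^{yg}=[w,{}_nx]^{xy}.
$$
Choose $n$ such that the left-hand side equals $y$ and $r=[w,{}_nx]$ is $x$-recurrent. Conjugating by $y^{-1}$ gives $y=r^x=r[r,x]$, and both factors lie in $\R(w)$.

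If $G$ is non-abelian simple and $w\neq 1$, then $G=[G,g]$. By Theorem~\ref{t-gt} with $n=|G|$, the $g$-recurrent elements generate $G$. Hence so does $\R(w)$.
\end{proof}

In the next two lemmas $G$ satisfies the hypothesis of Theorem~\ref{t-finite}.

\begin{lemma}\label{l-semi}
If $G=S_1\times\dots\times S_t$ with all $S_i$ non-abelian simple, then $|G|$ divides $m!$.
\end{lemma}

\begin{proof}
Let $P=P_1\times\dots\times P_t$ be a Sylow $p$-subgroup, where $P_i\leq S_i$. Suppose that $P_i\ne1$. Then $S_i$ has no normal $p$-complement, so by Frobenius' theorem \cite[Theorem~7.4.5]{gor} some $p'$-element $x\in S_i$ normalizes, but does not centralize, a subgroup $Q\leq P_i$. By Lemma~\ref{l-coprime}, some $u\in Q$ has a non-trivial $x$-recurrent image in $Q/\Phi(Q)$. Thus $[u,{}_{k-1}x]$ is a non-trivial $\g_k$-value of $S_i$ lying in $P_i$. As $P_i$ is nilpotent, taking further commutators with suitable elements of $P_i$ leads to a non-trivial $\g_k$-value $w_i$ of $S_i$ lying in $Z(P_i)$. If $P_i=1$, put $w_i=1$.

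The product $w=w_1\cdots w_t$ is a $\g_k$-value centralized by $P$, so $P$ permutes $\R(w)$. For $x\in S_i$ and $n\geq 1$ we have $[w,{}_nx]=[w_i,{}_nx]$. By Lemma~\ref{l-gen}, therefore, $\langle\R(w)\rangle$ contains every $S_i$ with $P_i\ne1$. It follows that $P$ acts faithfully on $\R(w)$, and $|P|$ divides $m!$. This holds for every prime $p$.
\end{proof}

\begin{lemma}\label{l-ab}
Let $V$ be an abelian normal subgroup of $G$ of square-free exponent, and let $A$ be an abelian subgroup of order coprime to $|V|$ acting faithfully on $V$. Then $|A|\leq m$.
\end{lemma}

\begin{proof}
Choose $a\in A$ with $U=[V,a]$ as large as possible, and write $V=U\times C$, where $C=C_V(a)$. Both factors are $A$-invariant. If $b\in A$ centralizes $U$, then $[V,ab]=U\times[C,b]$, so $[C,b]=1$ and $b=1$. Thus $A$ is faithful on $U$.

By Maschke's theorem, $U=U_1\times\dots\times U_s$ for minimal $A$-invariant subgroups $U_i$. Let $v=u_1\cdots u_s$ with $1\ne u_i\in U_i$. An element $b\in A$ fixing $v$ fixes each $u_i$, and so centralizes each $U_i$, because $C_{U_i}(b)$ is $A$-invariant. Hence $C_A(v)=1$, and the commutators $[v,b]$ for $b\in A$ are distinct. By Lemma~\ref{l-coprime}(b) each $[v,b]$ is $b$-recurrent, so it lies in $\R(v)$. By the same lemma $v$ is $a$-recurrent, so it is a $\g_k$-value. Therefore $|A|\leq|\R(v)|\leq m$.
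\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-finite}]
Write $F=F(G)$ and $F_2/F=F(G/F)$. We first show that $|F_2/F|$ divides $m!$. Let $P$ be a Sylow $p$-subgroup of $F_2$, and $Q$ the Hall $p'$-subgroup of $F$. Then $C_P(Q)$ is a normal $p$-subgroup of the normal subgroup $PQ=PF$ of $G$, whence $C_P(Q)=P\cap F$. So $\bar P=P/C_P(Q)$ is isomorphic to the Sylow $p$-subgroup of $F_2/F$, and it acts faithfully on $V=Q/\Phi(Q)$ by Lemma~\ref{l-coprime}(a). Let $A$ be a maximal abelian normal subgroup of $\bar P$, so that $C_{\bar P}(A)=A$. Lemma~\ref{l-ab}, applied to the section $V\bar P$ of $G$, gives $|A|\leq m$. By Lemma~\ref{l-self}, $|\bar P|$ divides $m!$, as required.

Now let $S$ be the soluble radical of $G$. In the soluble group $S/F$, the Fitting subgroup $F_2/F$ contains its centralizer. The socle of $G/S$ has trivial centralizer, and its order divides $m!$ by Lemma~\ref{l-semi}. Lemma~\ref{l-self} now bounds each of $|S/F|$ and $|G/S|$ by $(m!)!$.
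\end{proof}

\section{Profinite groups}\label{s-pf}

Throughout this section $G$ is a profinite group in which, for some $k$, all $\g_k$-values have finite right Engel sinks.

\begin{theorem}\label{t-profinite}
The group $G$ has an open normal subgroup that is locally nilpotent.
\end{theorem}

It will be enough to find a pronilpotent one.

\begin{lemma}\label{l-pn}
If $G$ is pronilpotent, then it is locally nilpotent.
\end{lemma}

\begin{proof}
A recurrent element has trivial image in every nilpotent quotient, so it is trivial. Thus all limit cycles are $\{1\}$, the group is Engel, and Theorem~\ref{t-wz} applies.
\end{proof}

We say that a normal subgroup $N$ \emph{separates} a set if the set maps injectively to $G/N$. A recurrent element is a $\g_k$-value, so its sink is finite and is separated by all sufficiently small open normal subgroups.

\begin{lemma}\label{l-cent}
If $z$ is $b$-recurrent and a normal subgroup $N$ separates $\R(z)$, then $N$ centralizes $z_n=[z,{}_nb]$ for all $n\geq0$. In particular, $N$ centralizes $z$.
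\end{lemma}

\begin{proof}
All the $z_n$ lie in $\R(z)$. Let $u\in N$. For large $n$ the element $[z,{}_n(ub)]$ also lies in $\R(z)$. It is congruent to $z_n$ modulo $N$, and hence equals $z_n$. So for large $n$
$$
[z_n,ub]=z_{n+1}=[z_n,b],
$$
which says that $z_n^u=z_n$. The sequence $z_0,z_1,\dots$ is periodic, so this holds for all $n$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{l-grow}
Let $z$ be recurrent, and let $N$ be an open normal subgroup separating $\R(z)$. If $N$ is not pronilpotent, then the coset $zN$ contains a recurrent element $z'$ with $|\R(z')|>|\R(z)|$.
\end{lemma}

\begin{proof}
Let $z$ be $b$-recurrent. We first find $x\in Nb$ and an $x$-recurrent element $y\in N\setminus Z(N)$. Take a finite quotient $\bar G$ in which the image $\bar N$ is not nilpotent. Then $H=\bar N\langle\bar b\rangle/Z(\bar N)$ is not nilpotent either, and it is generated by the image of the coset $Nb$. By Theorem~\ref{t-baer}, the image of some $x\in Nb$ is not left Engel in $H$. So there is $g\in N\langle b\rangle$ such that all the $[g,{}_nx]$ have non-trivial images in $H$. For $n\geq1$ these commutators lie in $N$, and none of them lies in $Z(N)$. Take for $y$ any element of their limit cycle.

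Put $z_n=[z,{}_nb]$ and $y_n=[y,{}_nx]\in N$. By Lemma~\ref{l-cent}, $N$ centralizes every $z_n$. Hence $[z_n,x]=[z_n,b]=z_{n+1}$ and
$$
[z_ny_n,x]=[z_n,x]^{y_n}[y_n,x]=z_{n+1}y_{n+1}.
$$
Both sequences $(z_n)$ and $(y_n)$ are periodic, so $z'=zy$ is $x$-recurrent.

Now $N$ centralizes $z$ but not $y$, so it does not centralize $z'$. By Lemma~\ref{l-cent}, it does not separate $\R(z')$. On the other hand, $z'N=zN$, so $\R(z')$ and $\R(z)$ have the same image in $G/N$, and this image has $|\R(z)|$ elements. Therefore $|\R(z')|>|\R(z)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-profinite}]
Suppose that the theorem fails. By Lemma~\ref{l-pn}, no open normal subgroup is pronilpotent. Starting from $w_1=1$ and applying Lemma~\ref{l-grow} repeatedly, we obtain recurrent elements $w_i$ and open normal subgroups $N_1\geq N_2\geq\cdots$ such that
$$
N_i\text{ separates }\R(w_i),\qquad w_{i+1}\in w_iN_i,\qquad |\R(w_i)|\geq i.
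$$
The set $W$ of $\g_k$-values is compact, being a continuous image of $G^k$, and it contains every $w_i$. So the nested non-empty closed sets $W\cap w_iN_i$ have a common element $w$. The sets $\R(w)$ and $\R(w_i)$ have the same image in $G/N_i$, whence $|\R(w)|\geq i$ for all $i$. This is impossible, since $w$ is a $\g_k$-value.
\end{proof}

\section{Compact groups}\label{s-compact}

Let $G_0$ denote the identity component of a compact group $G$. We use three basic facts, for which see \cite{h-m}. The quotient $G/G_0$ is profinite. The continuous homomorphisms from $G$ to the unitary groups $U(d)$ separate points (the Peter--Weyl theorem). A closed subgroup of $U(d)$ is a Lie group, so its identity component is generated by one-parameter subgroups.

\begin{proposition}\label{p-central}
Let $G$ be a compact group in which every sequence $[g,{}_ny]$, for $g,y\in G$, is eventually periodic. Then $G_0\leq Z(G)$.
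\end{proposition}

\begin{proof}
A continuous homomorphism maps $G_0$ into the identity component of the image, and the image inherits the hypothesis. By the Peter--Weyl theorem we may therefore assume that $G$ is a closed subgroup of $U(d)$. Let $\{e^{tX}\mid t\in\mathbb R\}$ be a one-parameter subgroup of $G$. It suffices to show that the matrix $X$ commutes with every $x\in G$.

Fix $y\in G$, and let $D_y$ be the linear map $Y\mapsto y^{-1}Yy-Y$ on complex $d\times d$ matrices. The functions $f_n(t)=[e^{tX},{}_ny]$ are analytic in $t$, and $f_n(0)=1$. Differentiating $f_{n+1}=f_n^{-1}y^{-1}f_ny$ at $0$ gives $f_n'(0)=D_y^nX$ by induction. For each $t$ there are $n<l$ with $f_n(t)=f_l(t)$. One such pair serves for uncountably many $t$, and for this pair $f_n=f_l$ identically, by analyticity. Thus
\begin{equation}\label{e-diff}
D_y^nX=D_y^lX\qquad\text{for some }n<l\text{ depending on }y.
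\end{equation}

Given $x\in G$, choose a basis in which $x=\operatorname{diag}(\mu_1,\dots,\mu_d)$, where $|\mu_r|=1$. If $X$ does not commute with $x$, then it has an entry $X_{rs}\neq0$ with $\lambda=\mu_r^{-1}\mu_s\ne1$. The maps $D_x$ and $D_{x^2}$ multiply this entry by $\lambda-1$ and $\lambda^2-1$, respectively. Equation \eqref{e-diff} for $y=x$ gives $|\lambda-1|=1$, so that $\lambda=e^{\pm\pi i/3}$. But then $|\lambda^2-1|=\sqrt3$, which contradicts \eqref{e-diff} for $y=x^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-compact}]
By Theorem~\ref{t-profinite}, the group $G/G_0$ has an open normal locally nilpotent subgroup $N/G_0$. As noted in \S\,\ref{s-prel}, all sequences $[g,{}_ny]$ in $G$ are eventually periodic, so $G_0$ is central by Proposition~\ref{p-central}. A central extension of a locally nilpotent group is locally nilpotent. Hence $N$ is the required subgroup.
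\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-m}]
Since $G_0$ is central, we may again pass to $G/G_0$ and assume that $G$ is profinite. For an open normal subgroup $K$, write $N_K/K=F(G/K)$. By Theorem~\ref{t-finite} we have $|G:N_K|\leq((m!)!)^2$. Choose $K$ for which this index is largest. If $L\leq K$ is open and normal in $G$, then $N_L\leq N_K$, and so $N_L=N_K$. Thus $N_K/L$ is nilpotent for all such $L$. Hence $N_K$ is pronilpotent, and it is locally nilpotent by Lemma~\ref{l-pn}.
\end{proof}

\end{document}
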